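\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mS}{\mathcal S}
\newcommand{\mK}{\mathcal K}
\newcommand{\mM}{\mathcal M}
\newcommand{\mR}{\mathcal R}
\newcommand{\bP}{\mathbf P}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wO}{\widetilde O}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We study $H=Q(D)+V(x)$ in dimensions $n\ge2$, where $Q$ is a nondegenerate indefinite quadratic form and $V$ is a real Schwartz function of any size. We prove that the wave operators are unitary and are isomorphisms of $L^p(\R^n)$ for all $1<p<\infty$. Unlike in the elliptic theory, nothing is assumed about eigenvalues or about the threshold. For $n\geq3$ the wave operators are bounded on $L^1$, or on $L^\infty$, exactly when $H\phi=0$ has a solution with $\phi-1$ Schwartz, while the $L^1\to L^\infty$ dispersive estimate holds for every $V$.
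\end{abstract}

\title[Wave operators for non-elliptic Schr\"odinger operators]{$L^p$-continuity of wave operators for non-elliptic Schr\"odinger operators, without spectral assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper concerns the non-elliptic, or ultrahyperbolic, Schr\"odinger equation
$$
i\psi_t=Q(D)\psi+V\psi,\qquad Q(\xi)=\xi_1^2+\dots+\xi_d^2-\xi_{d+1}^2-\dots-\xi_n^2,\qquad 1\le d<n,
$$
where $D=-i\nabla$ and $V$ is a real-valued function in the Schwartz class $\mS=\mS(\R^n)$. Put $H_0=Q(D)$ and $H=H_0+V$. The wave operators are the strong $L^2$ limits
$$
W_\pm=\lim_{t\to\pm\infty}e^{itH}e^{-itH_0},
$$
which exist by Cook's method. Their $L^p$ bounds matter because of the intertwining identity
\begin{equation}\label{inter}
F(H)P_{ac}(H)=W_\pm F(H_0)W_\pm^*,
\end{equation}
which transfers estimates for $H_0$ to $H$.

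An operator is called bounded on $L^p$ if it satisfies the $L^p$ estimate on $L^2\cap L^p$. We write $A\les B$ for $A\le CB$, and $\la x\ra=(1+|x|^2)^{1/2}$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and let $V\in\mS$ be real-valued. Then $W_\pm$ are unitary on $L^2(\R^n)$, and $W_\pm$ and $W_\pm^{-1}$ are bounded on $L^p(\R^n)$ for every $1<p<\infty$.
\end{theorem}

The endpoints depend on the potential. Call $V$ \emph{exceptional} if $H\phi=0$ has a solution $\phi=1+w$ with $w\in\mS$.

\begin{theorem}\label{thm:end}
Let $n\ge3$ and let $V\in\mS$ be real-valued. For either choice of sign, the following are equivalent:
\begin{enumerate}[i)]
\item $W_\pm$ is bounded on $L^1(\R^n)$,
\item $W_\pm$ is bounded on $L^\infty(\R^n)$,
\item $V$ is exceptional.
\end{enumerate}
\end{theorem}

Both alternatives occur. If $w\in\mS$ and $w>-1$, then $V=-(H_0w)/(1+w)$ is exceptional. If $\int V\ne0$, then $\eps V$ is not exceptional for small $\eps\neq0$; see the remark after Corollary~\ref{cor:M}. So the range in Theorem~\ref{thm:main} is sharp for $n\ge3$. The endpoint dispersive estimate survives nonetheless.

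\begin{theorem}\label{thm:disp}
Let $n\ge3$ and let $V\in\mS$ be real-valued. Then $\|e^{-itH}f\|_\infty\les|t|^{-n/2}\|f\|_1$ for all $t\neq0$.
\end{theorem}

For comparison, we recall the elliptic theory. Yajima proved that the wave operators of $-\Delta+V$ are bounded for $1\le p\le\infty$ when $n\ge3$, \cite{Y1,Y2}, and for $1<p<\infty$ when $n=2$, \cite{Y3}. Beceanu and Schlag obtained a structure formula when $n=3$, \cite{BS}. Erdo\u{g}an and Green treated $(-\Delta)^m+V$ for $n>2m$, \cite{EG1,EG2}. These theorems assume that zero energy is regular, and for $m>1$ that there are no positive eigenvalues. The threshold hypothesis cannot be dropped: a p-wave resonance in the plane rules out every $p>2$, \cite{Y4}. The effect of threshold obstructions and the behavior at $p=1,\infty$ have recently been analyzed in \cite{CSWY1,CSWY2} and \cite{CMY1,CMY2}.

For indefinite $Q$, the equation arises in the theory of deep water waves and in the Davey--Stewartson system, see \cite{GS}. Uniform resolvent bounds for $H_0$ are due to Kenig, Ruiz and Sogge, \cite{KRS}, and to Jeong, Kwon and Lee, \cite{JKL}. The singularity of the free resolvent at zero was computed by Ito and Jensen, \cite{IJ}. We know of no earlier $L^p$ bounds for the wave operators in this setting. The elliptic arguments do not carry over. An energy cut-off does not localize the frequency, and zero energy corresponds to the whole cone
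$$
\Gamma=\{\xi\in\R^n:Q(\xi)=0\}.
$$
Moreover, Yajima's representation of the first Born term as an average of reflections diverges near null directions.

By \eqref{inter}, Theorem~\ref{thm:main} says that on $L^p$ the potential can be conjugated away.

\begin{corollary}
Let $n\geq2$ and let $V\in\mS$ be real-valued. For $1<p,q<\infty$ and every Borel function $F$,
$$
\|F(H)\|_{L^p\to L^q}\approx\|F(H_0)\|_{L^p\to L^q},
$$
with constants independent of $F$. In particular, $\|e^{-itH}\|_{L^p\to L^{p'}}\les|t|^{\frac n2-\frac np}$ for $1<p\le2$. For $n\ge3$, the resolvent $(H-z)^{-1}$ maps $L^{\frac{2n}{n+2}}$ to $L^{\frac{2n}{n-2}}$ uniformly in $z\notin\R$.
\end{corollary}

We make no attempt to minimize the decay and smoothness of $V$. We also leave open the analogues of Theorems~\ref{thm:end} and \ref{thm:disp} for $n=2$.

In the proof, we expand the scattering amplitude so that $W_\pm-I$ becomes a sum of first Born terms composed with Fourier multipliers. For $n\geq3$ these are cone multipliers of exactly the order that is critical for $L^1$. For $n=2$ the Born terms must be regrouped and estimated with product Littlewood--Paley theory. Several ingredients are borrowed. The exclusion of obstructions combines Agmon's argument, \cite{Ag}, with unique continuation from a half-space as in \cite{KRS}. The absence of resonances at a hyperbolic threshold was observed for lattice operators by Nomura and Taira, \cite{NT}. Subtracting the zero-frequency value of an amplitude to reach $p=1,\infty$ follows \cite{EG2}. Theorem~\ref{thm:disp} uses the method of Journ\'e, Soffer and Sogge, \cite{JSS}.

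Section~\ref{sec:res} develops the spectral theory and reduces Theorem~\ref{thm:main} to Proposition~\ref{prop:main}, which is proved in Section~\ref{sec:prop}. Theorems~\ref{thm:end} and \ref{thm:disp} are proved in Section~\ref{sec:end}. Section~\ref{sec:tech} contains the expansion of the scattering amplitude and a division lemma.

\section{Resolvent Expansions}\label{sec:res}

Complex conjugation exchanges $W_+$ and $W_-$, so we consider only $W=W_-$. We write $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, $e_\eta(x)=e^{ix\cdot\eta}$, $Q(\xi)=\xi\cdot J\xi$, and
$$
X_s=\la x\ra^{-s}L^2,\qquad \nu=\tfrac{n-2}2,\qquad\sigma=\nu+\tfrac14 .
$$
In any dimension, $\chi$ is a smooth radial cut-off, equal to $1$ on the unit ball and supported in the ball of radius $2$, and $\beta=\chi-\chi(2\,\cdot)$.

For a function of $E\ne0$, the notation $F=\wO(\omega)$ means that $(E\partial_E)^jF/\omega(E)$ is bounded for every $j\geq0$. For $\mS$-valued functions this refers to every seminorm. For operators it refers to the norm from $X_s$ to $X_{-s}$, or to $X_s$, for all $s$ large enough in terms of $j$.

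Let $\mR_0(z)=(H_0-z)^{-1}$ and $\mR_V(z)=(H-z)^{-1}$. A real argument $E$ always stands for $E+i0$. Set $M(z)=I+V\mR_0(z)$. By Corollary~\ref{cor:M} below, $M(E)$ is invertible for all real $E$, except possibly $E=0$ when $n=2$. Define
\begin{equation}\label{amp}
u_\eta=M(Q(\eta))^{-1}Ve_\eta,\qquad\phi_\eta=e_\eta-\mR_0(Q(\eta))u_\eta,\qquad A(\xi,\eta)=\widehat{u_\eta}(\xi),
\end{equation}
so that $u_\eta=V\phi_\eta$.

Given an amplitude $F(\xi,\eta)$, let $\mK[F]$ be the operator whose kernel on the Fourier side is $(2\pi)^{-n}F(\xi,\eta)/(Q(\xi)-Q(\eta)-i0)$. That is,
\begin{equation}\label{Kdef}
\mK[F]f=i\int_0^\infty e^{-itH_0}f_t\,dt,\qquad\widehat{f_t}(\xi)=(2\pi)^{-n}\int e^{itQ(\eta)}F(\xi,\eta)\widehat f(\eta)\,d\eta .
\end{equation}
We take $\widehat f\in C_c^\infty(\R^n\setminus\Gamma)$, so that $f_t$ decays rapidly in $t$. Such $f$ are dense in $L^2$. Every operator estimated below is bounded on $L^2$ as well as on $L^p$, so identities proved for these $f$ extend to $L^2\cap L^p$. The stationary representation reads
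\begin{equation}\label{stat}
Wf=(2\pi)^{-n}\int\phi_\eta\widehat f(\eta)\,d\eta=f-\mK[A]f .
\end{equation}

We call $a(k,\eta)$ an \emph{$\mS$-symbol of order $r$} if $\la\eta\ra^{|\alpha|-r}\partial_\eta^\alpha a(\cdot,\eta)$ is bounded in $\mS$ for each $\alpha$.

\begin{prop}\label{prop:main}
Suppose that
\begin{equation}\label{dec}
A(\xi,\eta)=a(\xi-\eta,\eta)+A_0(\xi,\eta)+B(\xi,\eta,Q(\eta)).
\end{equation}
Here $a$ is an $\mS$-symbol of order $0$, the first term vanishes if $|\xi|\le2$ or $|\eta|\le2$, and $A_0\in\mS(\R^{2n})$. The function $E\mapsto B(\cdot,\cdot,E)$ takes values in $\mS(\R^{2n})$ and is supported in $|E|\le1$. Assume further:
\begin{enumerate}[i)]
\item if $n\ge3$, that $B=\wO(|E|^\tau)$ for every $\tau<\nu$;
\item if $n=2$, that $B=\wO\big(1/\log(2+|E|^{-1})\big)$, and that $A_0(\cdot,0)$ and $A_0(0,\cdot)$ vanish on $\Gamma$.
\end{enumerate}
Then $\mK[A]$ is bounded on $L^p$ for $1<p<\infty$.
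\end{prop}

\begin{lemma}\label{lem:amp}
The amplitude \eqref{amp} satisfies the hypotheses of Proposition~\ref{prop:main}, and $a(k,\eta)-\widehat V(k)$ has order $-1$. If $n\ge3$ and $V$ is exceptional, with $H(1+w)=0$, then in addition $B=\wO(|E|^\sigma)$ and
$$
A(\xi,0)=-Q(\xi)\widehat w(\xi),\qquad A(0,\eta)=Q(\eta)\big[\kappa_0(\eta)+\kappa_1(\eta,Q(\eta))\big].
$$
Here $\kappa_0\in\mS$, and $\kappa_1=\wO(|E|^\sigma)$ is $\mS$-valued and supported in $|E|\le1$.
\end{lemma}

These two statements and Corollary~\ref{cor:M} give Theorem~\ref{thm:main}, since $W^{-1}=W^*$ is then bounded by duality. Lemma~\ref{lem:amp} is proved in Section~\ref{sec:tech}.

We turn to the resolvents. For $t>0$ the kernel of $e^{-itH_0}$ is $c_0t^{-n/2}e^{iQ(x-y)/4t}$, with $|c_0|=(4\pi)^{-n/2}$. Let $\bP f=\la f,1\ra1$. Let $g(z)$ be the nonzero multiple of $(-iz)^\nu$ for odd $n$, or of $z^\nu\log(-iz)$ for even $n$, such that
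\begin{equation}\label{gdef}
g(z)-ic_0\int_1^\infty e^{itz}t^{-n/2}\,dt\quad\text{extends to an entire function.}
\end{equation}

\begin{lemma}\label{lem:free}
For large $s$, the operator $G(z)=\mR_0(z)-g(z)\bP$ is continuous on $\{\im z\ge0\}$ as a map from $X_s$ to $X_{-s}$, and so is $\la D\ra^{1/2}G(z)$. On $[-1,1]$, $G(E)$ is a polynomial plus $\wO(|E|^\sigma)$. For $|z|\gtrsim1$ and $s$ large in terms of $j$, we have $\|\partial_z^j\mR_0(z)\|_{X_s\to X_{-s}}\les|z|^{-(j+1)/2}$.
\end{lemma}

\begin{proof}
We use $\mR_0(z)=i\int_0^\infty e^{itz}e^{-itH_0}dt$. Let $\lambda\gtrsim1$ and $\lambda t\geq1$. By non-stationary phase, the kernel of $e^{-itH_0}\beta(D/\lambda)$ is $O((\lambda t)^{-N})$ for $|x|,|y|\le\lambda t/10$. Hence this operator has norm $O(\la\lambda t\ra^{-s})$ from $X_s$ to $X_{-s}$, and
$$
\|\partial_z^j\mR_0(z)\beta(D/\lambda)\|_{X_s\to X_{-s}}\les\lambda^{-1-j},\qquad s>j+1 .
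$$
A factor $\la D\ra^{1/2}$ costs $\lambda^{1/2}$. Summing over dyadic $\lambda$ shows that $\mR_0(z)(1-\chi(D))$ has all the stated regularity. Summing over $\lambda\gtrsim|z|^{1/2}$ gives the last claim, since $|Q(\xi)-z|\approx|z|$ at lower frequencies.

For $t\ge1$, stationary phase shows that the kernel of $e^{-itH_0}\chi(D)$ is $c_0t^{-n/2}$ plus a symbol of order $-\nu-2$ in $t$, with constants that grow polynomially in $x-y$. The same holds for its spatial derivatives, without the leading term. The leading term produces $g(z)\bP$. The Fourier transform of the remainder is a polynomial plus $\wO(|E|^\sigma)$, because $\sigma<\nu+1$.
\end{proof}

The next lemma is the reason why no spectral hypotheses are needed.

\begin{lemma}\label{lem:uc}
If $\phi\in\mS$, $E\in\R$ and $H\phi=E\phi$, then $\phi=0$.
\end{lemma}

\begin{proof}
Let $q=\frac{2n}{n-2}$, with $q=\infty$ if $n=2$. We claim that, in suitable linear coordinates,
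\begin{equation}\label{half}
\|\phi\|_{L^q(x_1<b)}\le C\|(H_0-E)\phi\|_{L^{q'}(x_1<b)}\qquad\text{for all }b\in\R.
\end{equation}
If $n=2$, one of $\pm(H_0-E)$ is a Klein--Gordon operator with squared mass $|E|$, once the time variable $x_1$ is chosen suitably. Its retarded fundamental solution is a bounded function, which gives \eqref{half}.

If $n\ge3$, choose coordinates in which $Q=\xi_1\xi_2+Q'(\xi_3,\dots,\xi_n)$. Let $P_\pm$ be the projections onto $\pm\xi_2>0$, and put
$$
G_\eps=\mR_0(E+i\eps)P_++\mR_0(E-i\eps)P_- .
$$
The theorem of Kenig, Ruiz and Sogge, \cite{KRS}, states that $\|\mR_0(z)\|_{L^{q'}\to L^q}\le C$ for all $z\notin\R$. Since $P_\pm$ are bounded on $L^{q'}$, the $G_\eps$ are uniformly bounded from $L^{q'}$ to $L^q$. The symbol $(Q-E-i\eps\operatorname{sgn}\xi_2)^{-1}$ is bounded and holomorphic in $\im\xi_1<0$. So $G_\eps F$ on $\{x_1<b\}$ depends only on $F$ there. As $G_\eps(H_0-E)\phi\to\phi$ in $L^2$, \eqref{half} follows.

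Now split $\R$ into finitely many intervals $I$ with $C\|V\|_{L^{n/2}(x_1\in I)}<1$. If $\phi$ vanishes to the left of $I$, then \eqref{half} and H\"older's inequality show that it vanishes for $x_1\in I$. Induction on the intervals gives $\phi=0$.
\end{proof}

\begin{lemma}\label{lem:agmon}
Let $s$ be large, and suppose that $u\in X_s$ satisfies $u=-V\phi$.
\begin{enumerate}[i)]
\item If $\phi=\mR_0(E)u$ and $(n,E)\neq(2,0)$, then $u=0$.
\item If $\phi=G(0)u+\gamma$ with $\gamma\in\C$, and $\la u,1\ra=0$, then $\phi-\gamma\in\mS$ and $H\phi=0$. Hence $u=0$ if $\gamma=0$, and $V$ is exceptional if $\gamma\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The resolvent commutes with derivatives and gains half a derivative, so iterating the equation gives $u\in\mS$. The number $\la\phi,u\ra=-\la\phi,V\phi\ra$ is real. In case ii), put $E=0$. In both cases $\la\phi,u\ra=\lim_{E'\to E}\la\mR_0(E')u,u\ra$, and
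$$
\im\la\mR_0(E')u,u\ra=\pi(2\pi)^{-n}\int|\widehat u|^2\,\delta(Q-E')\,d\xi .
$$
By Fatou's lemma, $\widehat u$ vanishes on $\{Q=E\}$. Lemma~\ref{lem:div} gives $u=(H_0-E)w$ with $w\in\mS$. Then $\phi=w$ in case i) and $\phi=w+\gamma$ in case ii), and $H\phi=E\phi$. Now apply Lemma~\ref{lem:uc}.
\end{proof}

If $V$ is exceptional, Lemma~\ref{lem:uc} shows that the solution $\phi_*=1+w$ is unique and real.

\begin{corollary}\label{cor:M}
The operator $M(E)$ is invertible on $X_s$, for large $s$, whenever $(n,E)\ne(2,0)$. The operator $W$ is unitary, and \eqref{stat} holds. If $n\geq3$, set $Lf=\la M(0)^{-1}f,1\ra$. Then on $[-1,1]$, with operator-valued polynomials $P_1$ and $P_2$,
\begin{equation}\label{exp}
\begin{aligned}
M(E)^{-1}&=P_1(E)-g(E)\,u_0L+\wO(|E|^\sigma),\\
\mR_V(E)&=P_2(E)+g(E)\,\phi_0L+\wO(|E|^\sigma).
\end{aligned}
\end{equation}
For $|E|\gtrsim1$, the derivatives of $M(E)^{-1}$ are bounded, and $\partial_E^j\mR_V(E)=O(|E|^{-(j+1)/2})$. The statements about $M(E)^{-1}$ also hold for it as a map from $\mS$ to $\mS$.
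\end{corollary}

\begin{proof}
By Lemma~\ref{lem:free}, $V\mR_0(z)$ is compact on $X_s$ and small for large $|z|$. So invertibility follows from Lemma~\ref{lem:agmon} i). Hence $\mR_V=\mR_0M^{-1}$ has continuous boundary values, away from $E=0$ if $n=2$.

Suppose that $n=2$, $\phi\in L^2$ and $H\phi=0$, and let $u=-V\phi$. Then $\widehat u$ is smooth and $\widehat u/Q\in L^2$, so $\widehat u=0$ on $\Gamma$. Thus $\la u,1\ra=0$ and $\phi=\lim_{\eps\downarrow0}\mR_0(i\eps)u=G(0)u$. Lemma~\ref{lem:agmon} ii) gives $\phi=0$.

In every dimension, then, $H$ is purely absolutely continuous. The theory of locally smooth operators, \cite[Section XIII.7]{RS}, shows that $W$ is unitary. Abel summation of Cook's integral gives
$$
Wf=f-\lim_{\eps\downarrow0}(2\pi)^{-n}\int\mR_V(Q(\eta)+i\eps)Ve_\eta\,\widehat f(\eta)\,d\eta,
$$
which is \eqref{stat}. When $n\ge3$, this is valid in the weak sense for all $\widehat f\in C_c^\infty(\R^n)$.

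The expansions \eqref{exp} follow from Lemma~\ref{lem:free} and a Neumann series around $M(0)$. Indeed, $g^2$ and $Eg$ are $\wO(|E|^\sigma)$ when $\nu\ge\frac12$, while $M(0)^{-1}V=u_0$ and $1-\mR_0(0)u_0=\phi_0$. The bounds for $|E|\gtrsim1$ follow by differentiating the inverse. Finally, conjugating $M(E)$ by a translation only translates $V$. Differentiating in the translation parameter upgrades the estimates on the spaces $X_s$ to estimates on $\mS$.
\end{proof}

For $n\ge3$, Lemma~\ref{lem:agmon} ii), applied to $u=-u_0$ and $\gamma=1$, shows that
\begin{equation}\label{crit}
\la u_0,1\ra=0\quad\Longrightarrow\quad V\text{ is exceptional.}
\end{equation}
Conversely, if $V$ is exceptional, then $M(0)(-H_0w)=V$, so $u_0=-H_0w$ has mean zero. For the potential $\eps V$ we have $\la u_0,1\ra=\eps\int V+O(\eps^2)$. This justifies the example given after Theorem~\ref{thm:end}.

\section{Proof of Proposition~\ref{prop:main}}\label{sec:prop}

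We begin with the first Born term of a function $h\in\mS$,
$$
K_h=\mK[\widehat h(\xi-\eta)]=i\int_0^\infty e^{-itH_0}he^{itH_0}\,dt .
$$
Call a multiplier $m$ \emph{cancellative} if $m(\eta)=\sum_j\eta_jm_j(\eta)$, where $m,m_1,\dots,m_n$ are Fourier transforms of finite measures. A symbol of negative order has an integrable kernel. So $1-\chi(\eta)$ and $\eta_j\la\eta\ra^{-2}$ are cancellative.

\begin{lemma}\label{lem:born}
Let $m,m'$ be cancellative, and let $1<p<\infty$.
\begin{enumerate}[i)]
\item If $n\ge3$, then $K_h$ is bounded on $L^p$.
\item If $n\ge3$, then $K_hm(D)$ is bounded on $L^1$, and $m(D)K_h$ is bounded on $L^\infty$.
\item If $n=2$, then $m(D)K_hm'(D)$ is bounded on $L^p$.
\end{enumerate}
The norms are controlled by a fixed Schwartz seminorm of $h$ and by the masses of the measures involved.
\end{lemma}

\begin{proof}
The formula for the free propagator gives
\begin{equation}\label{conj}
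\big[e^{-itH_0}he^{itH_0}\big](x,y)=(4\pi t)^{-n}e^{i(Q(x)-Q(y))/4t}\,\widehat h\Big(\frac{J(x-y)}{2t}\Big).
\end{equation}
This operator has norm $\les\|\widehat h\|_1$ on every $L^p$, which handles $t\les1$. For dyadic $T\ge2$, let $K^T$ be the part of $K_h$ cut off by $\beta(t/T)$. The substitution $t=T/r$ shows that
$$
K^T(x,y)=T^{1-n}\Phi\Big(\frac{Q(x)-Q(y)}T,\frac{x-y}T\Big),\qquad\Phi\in\mS(\R^{1+n}).
$$
Thus $|K^T|\les k_T$, where
$$
k_T(x,y)=T^{1-n}\Big\la\frac{Q(x)-Q(y)}T\Big\ra^{-2}\Big\la\frac{x-y}T\Big\ra^{-N}.
$$

For dyadic $\rho\ge1$, let $\Omega_\rho=\{\rho\le\la x\ra<2\rho\}$. Suppose $\rho\geq2$. On a ball of radius $r\ll\rho$ that meets $\Omega_\rho$, some partial derivative of $Q$ has size $\rho$. Hence the integral of $\la(Q(x)-c)/T\ra^{-2}$ over this ball is $\les r^{n-1}T/\rho$, uniformly in $c$. Covering $\Omega_\rho$ by balls with $r\approx\min(\rho,T)$, we obtain
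\begin{equation}\label{shell}
\sup_y\int_{\Omega_\rho}k_T(x,y)\,dx\les\theta(\rho/T),\qquad\theta(r)=\min(r^{n-2},r^{-1}).
\end{equation}
For $\rho=1$ this is trivial. The same bound holds with $x$ and $y$ exchanged. By Schur's test,
\begin{equation}\label{block}
\|k_T\|_{L^p(\Omega_{\rho'})\to L^p(\Omega_\rho)}\les\theta(\rho/T)^{1/p}\,\theta(\rho'/T)^{1/p'} .
\end{equation}
If $n\ge3$, then $\theta(r)\le\min(r,r^{-1})$. So the sum of \eqref{block} over $T$ is $\les\min(\rho/\rho',\rho'/\rho)^\eps$ for some $\eps>0$. This matrix is bounded on $\ell^p$, which proves i).

For the other two parts, put $\zeta_T=\chi(\cdot/T)$ and write
\begin{equation}\label{split}
K^Tm(D)=K^T(1-\zeta_T)m(D)+\sum_j\big(K^T\zeta_TD_j\big)m_j(D).
\end{equation}
A derivative in $y$ of $K^T(x,y)\zeta_T(y)$ gains a factor $\la y\ra/T$. So the kernels of $K^T(1-\zeta_T)$ and $K^T\zeta_TD_j$ are both $\les\min(1,\la y\ra/T)\,k_T(x,y)$.

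If $n\ge3$, then \eqref{shell} and the decay in $x-y$ give $\int k_T\,dx\les\min(1,T/\la y\ra)$. The product of these two minima is summable in $T$, uniformly in $y$. This proves the $L^1$ bound in ii), and the $L^\infty$ bound is symmetric.

If $n=2$, we split as in \eqref{split} on both sides. This multiplies the right side of \eqref{block} by $\min(1,\rho/T)\min(1,\rho'/T)$. The summation used for i) then gives iii).
\end{proof}

Next we estimate the multipliers generated by the threshold.

\begin{lemma}\label{lem:cone}
Let $n\geq3$.
\begin{enumerate}[i)]
\item If $(t\partial_t)^jf_t$ is bounded in $\mS$ on $t\ge\frac12$ for every $j$, then for $T\geq1$,
$$
\Big\|\int_0^\infty\beta(t/T)e^{\pm itH_0}f_t\,dt\Big\|_1\les T^{n/2}.
$$
\item Let $F(\eta,E)=\wO(|E|^\tau)$ be $\mS$-valued with compact support in $E$. If $1\leq p\leq\infty$ and $\tau>\nu|1-\frac2p|$, then $F(\eta,Q(\eta))$ is an $L^p$ multiplier. If $\tau>\nu$, its kernel is integrable.
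\item If $f\in\mS$ and $\int_1^\infty t^{-n/2}e^{\pm itH_0}f\,dt\in L^1$, then $\widehat f=0$ on $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
By conjugation it is enough to treat the minus sign. We have
$$
e^{-itH_0}f_t(x)=c_0t^{-n/2}e^{iQ(x)/4t}\,\Psi_t(Jx/2t),
$$
where $\Psi_t$ is the Fourier transform of $e^{iQ/4t}f_t$. Integration by parts in $1/t$ bounds the integral in i) by $T^{n/2}k_T(x,0)$. Summing \eqref{shell} over $\rho$ gives i).

For ii), let $\delta\les1$ be dyadic, and write $F(\eta,E)\beta(E/\delta)$ as a Fourier integral in $E$. The kernel of the corresponding multiplier is $\delta^{1+\tau}\int_\R e^{-itH_0}f^\delta_{\delta t}\,dt$, where the functions $(r,x)\mapsto f^\delta_r(x)$ are bounded in $\mS(\R^{1+n})$. By i), its $L^1$ norm is
$$
\les\delta^{1+\tau}\sum_{T\geq1}T^{n/2}\la\delta T\ra^{-N}\les\delta^{\tau-\nu}.
$$
The $L^2$ multiplier norm is $\les\delta^\tau$. Interpolate and sum over $\delta$.

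For iii), call the integral $k(x)$, and note that $\Psi_t\to\widehat f$ in $\mS$. Put $x=Rz$ with $1\le|z|\le2$, and $b=Q(x)/R$. The substitution $t=R/r$ shows that, uniformly as $R\to\infty$,
$$
R^{n-1}k(x)=c_0\Lambda(b,z)+o(1),\qquad\Lambda(b,z)=\int_0^\infty r^{n-2}e^{ibr/4}\,\widehat f(rJz/2)\,dr .
$$
By the coarea formula, the integral of $|k|$ over $\{R\le|x|\le2R,\ |b|\le C\}$ converges to the integral of $|c_0\Lambda|/|\nabla Q(z)|$ over $|b|\le C$ and $z\in\Gamma$, $1\le|z|\le2$. If $k\in L^1$, the limit is zero for every $C$. So $\Lambda(\cdot,z)=0$ for these $z$, and $\widehat f=0$ on $J\Gamma=\Gamma$.
\end{proof}

In the plane, the threshold term needs a different argument.

\begin{lemma}\label{lem:plane}
Let $n=2$, and let $B=\wO\big(1/\log(2+|E|^{-1})\big)$ on $\R\setminus\{0\}$, with values in $\mS(\R^4)$. Then $\mK[B(\xi,\eta,Q(\eta))]$ is bounded on $L^p$ for $1<p<\infty$.
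\end{lemma}

\begin{proof}
Use coordinates in which $Q(\xi)=\xi_1\xi_2$, and let $\Theta(\xi)=\chi(\xi_1)\chi(\xi_2)$. Decompose $B$ into pieces on which $\la(\xi,\eta)\ra\approx\lambda$. Expand each piece in a Fourier series in $(\xi,\eta)/\lambda$, and rescale by $\lambda$. The exponentials act as translations, the coefficients decay rapidly, and the rescaling of $E$ costs a factor $\log(2+\lambda)$. So we may assume that $B=\Theta(\xi)\Theta(\eta)\mu(E)$, with $\mu$ scalar.

For $j=(j_1,j_2)$ with $j_1,j_2\geq0$, put
$$
|j|=j_1+j_2,\qquad\beta_j(\xi)=\beta(2^{j_1}\xi_1)\beta(2^{j_2}\xi_2),\qquad2^{-j}x=(2^{-j_1}x_1,2^{-j_2}x_2).
$$
Let $\widetilde\beta_j$ be defined like $\beta_j$, from a bump that equals $1$ on the support of $\beta$ and is supported in $\frac14\le|\cdot|\le4$. For test functions $f,\psi$, set
$$
f_k=(1+|k|)\mu(H_0)\beta_k(D)f,\qquad\psi_j=\beta_j(D)\psi .
$$
The Marcinkiewicz multiplier theorem, \cite[Chapter IV]{St}, and Khintchine's inequality give
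\begin{equation}\label{LP}
\Big\|\Big(\sum_k|f_k|^2\Big)^{1/2}\Big\|_p\les\|f\|_p,\qquad\Big\|\Big(\sum_j|\psi_j|^2\Big)^{1/2}\Big\|_{p'}\les\|\psi\|_{p'} .
\end{equation}
With $S_{jk}=\mK[\widetilde\beta_j(\xi)\widetilde\beta_k(\eta)]$, we must bound $\sum_{j,k}(1+|k|)^{-1}|\la S_{jk}f_k,\psi_j\ra|$.

We claim that $|S_{jk}(x,y)|\les S'_{jk}(x,y)+S''_{jk}(x,y)$, where
$$
S'_{jk}=2^{-\max(|j|,|k|)}\la2^{-j}x\ra^{-N}\la2^{-k}y\ra^{-N}.
$$
The term $S''_{jk}$ is present only if $\big||j|-|k|\big|\le10$, and then
$$
S''_{jk}=\sum_{R\ge1\text{ dyadic}}\frac1{2^{|j|}R}\Big\la\frac{x_1x_2-y_1y_2}{2^{|j|}R}\Big\ra^{-2}\prod_{i=1}^2\mathbf 1_{|x_i|\approx2^{j_i}R}\,\mathbf 1_{|y_i|\approx2^{k_i}R}.
$$
To see this, rescale $\xi$ and $\eta$ to the support of $\widetilde\beta_0$. If $\big||j|-|k|\big|>10$, the denominator $2^{-|j|}Q(\xi)-2^{-|k|}Q(\eta)$ has size $2^{-\min(|j|,|k|)}$, and the bound by $S'_{jk}$ is immediate. Otherwise, \eqref{Kdef} shows that $S_{jk}(x,y)$ is a constant multiple of
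$$
2^{-|k|}\int_0^\infty U(t,2^{-j}x)\,\overline{U(2^{|j|-|k|}t,2^{-k}y)}\,dt,\qquad U(t,x)=\int e^{i(x\cdot\xi-t\xi_1\xi_2)}\widetilde\beta_0(\xi)\,d\xi .
$$
By stationary phase,
$$
U(t,x)=t^{-1}e^{ix_1x_2/t}\,b(t,x/t)+O\big((1+t+|x|)^{-N}\big),
$$
where $b$ is a symbol of order $0$ in $t$, supported where $|x_1|\approx|x_2|\approx t\ge1$. The error terms are controlled by $S'_{jk}$. The product of the main terms has phase $2^{-|j|}(x_1x_2-y_1y_2)/t$. Integrating by parts on $t\approx R$ gives $S''_{jk}$, and the claim follows.

To sum the terms $S'_{jk}$, put
$$
c_k=2^{-|k|/p'}\int\la2^{-k}y\ra^{-N}|f_k|\,dy,\qquad d_j=2^{-|j|/p}\int\la2^{-j}x\ra^{-N}|\psi_j|\,dx .
$$
In one variable, H\"older's inequality on dyadic intervals shows that the sequence $2^{-k/p'}\int\la2^{-k}y\ra^{-N}|F|\,dy$ has $\ell^p$ norm $\les\|F\|_p$. Applying this in each variable to $\sup_k|f_k|$ and using \eqref{LP}, we get $\|c\|_{\ell^p}\les\|f\|_p$. Likewise $\|d\|_{\ell^{p'}}\les\|\psi\|_{p'}$. The contribution of the $S'_{jk}$ is at most
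$$
\sum_{j,k}(1+|k|)^{-1}2^{-\eps||j|-|k||}\,c_kd_j,\qquad\eps=\min(\tfrac1p,\tfrac1{p'}).
$$
There are $l+1$ indices with $|j|=l$. So this matrix has bounded row and column sums, and the contribution is $\les\|f\|_p\|\psi\|_{p'}$.

For the terms $S''_{jk}$, use the coordinates $q=x_1x_2$ and $\vartheta=\log_2|x_1/x_2|$ on each half-plane $\pm x_1>0$. Lebesgue measure is a constant multiple of $dq\,d\vartheta$. Let $M_q$ and $M_\vartheta$ be the one-dimensional maximal operators in these variables, and set
$$
F_l(y)=\sum_\pm\Big(\sum_{||k|-l|\le10}|f_k(\pm y)|^2\Big)^{1/2}.
$$
Given $x$ and $j$, only $O(1)$ values of $R$ contribute. On the support of $S''_{jk}$ we have
$$
|\vartheta(x)-(j_1-j_2)|\les1,\qquad|\vartheta(y)-(k_1-k_2)|\les1.
$$
As $k$ ranges over $\big||k|-|j|\big|\le10$, the latter intervals have bounded overlap. They lie in $|\vartheta|\les1+|j|$, as does $\vartheta(x)$. The factor $(1+|k|)^{-1}$ therefore turns the sum over $k$ into an average in $\vartheta$:
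$$
\sum_k\frac1{1+|k|}\int S''_{jk}(x,y)|f_k(y)|\,dy\les\mathbf 1_{|\vartheta(x)-(j_1-j_2)|\les1}\;M_\vartheta M_qF_{|j|}(x).
$$
For fixed $x$ and $|j|$, the indicator is nonzero for $O(1)$ values of $j$. By Cauchy--Schwarz, the total contribution is
$$
\les\Big\|\Big(\sum_l|M_\vartheta M_qF_l|^2\Big)^{1/2}\Big\|_p\,\Big\|\Big(\sum_j|\psi_j|^2\Big)^{1/2}\Big\|_{p'}.
$$
The maximal operator is bounded on $L^p(\ell^2)$, \cite{FS}, so \eqref{LP} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $h_\alpha$ be the Hermite functions. If $F(\eta+k,\eta)$ is Schwartz in $k$, we expand it as $\sum_\alpha\widehat{h_\alpha}(k)m_\alpha(\eta)$. This gives
\begin{equation}\label{herm}
\mK[F]=\sum_\alpha K_{h_\alpha}m_\alpha(D).
\end{equation}
Each seminorm of $h_\alpha$ grows polynomially in $\alpha$. The $m_\alpha$ inherit the $\eta$-dependence of $F$, with constants that decay rapidly in $\alpha$.

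Let $n\ge3$. For the first two terms of \eqref{dec}, the $m_\alpha$ are Mikhlin multipliers. For the third they are $L^p$ multipliers by Lemma~\ref{lem:cone} ii), since we can take $\nu|1-\frac2p|<\tau<\nu$. Lemma~\ref{lem:born} i) completes this case.

Let $n=2$. The first term of \eqref{dec} is unchanged on multiplication by $(1-\chi(\xi))(1-\chi(\eta))$. So it is handled by \eqref{herm} and Lemma~\ref{lem:born} iii). The third term is handled by Lemma~\ref{lem:plane}. Since $A_0(0,0)=0$, Taylor's formula gives
$$
A_0(\xi,\eta)=A_0(\xi,0)\chi(\eta)+\chi(\xi)A_0(0,\eta)+\sum_{i,j}\frac{\xi_i}{\la\xi\ra^2}\,A_{ij}(\xi,\eta)\,\frac{\eta_j}{\la\eta\ra^2},\qquad A_{ij}\in\mS(\R^4).
$$
Lemma~\ref{lem:born} iii) applies to the sum. By Lemma~\ref{lem:div}, the other two terms add up to
$$
(Q(\xi)-Q(\eta))A'+Q(\eta)A'',\qquad A',A''\in\mS(\R^4).
$$
The first of these gives an operator with a Schwartz kernel. The second equals $\frac E{1+E^2}(1+Q(\eta)^2)A''$ at $E=Q(\eta)$, so it is covered by Lemma~\ref{lem:plane}.
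\end{proof}

\section{Proofs of Theorems~\ref{thm:end} and \ref{thm:disp}}\label{sec:end}

In this section $n\ge3$.

\begin{proof}[Proof of Theorem~\ref{thm:end}]
Assume first that $W$ is bounded on $L^\infty$. We have $\phi_0\ne0$, since otherwise $u_0=V\phi_0=0$ and then $\phi_0=1$. Pick $f\in\mS$ with $\la\phi_0,f\ra\ne0$. Then $W^*f\in L^1$, so by \eqref{stat} the function $\chi(\eta)\la\phi_\eta,f\ra$ is the Fourier transform of an integrable function.

Insert \eqref{exp} into $\phi_\eta=e_\eta-\mR_V(Q(\eta))Ve_\eta$. The smooth part has an integrable kernel. So does the $\wO(|E|^\sigma)$ part, by Lemma~\ref{lem:cone} ii). Hence the same is true of $g(Q(\eta))\chi(\eta)L(Ve_\eta)$. By \eqref{gdef} and Lemma~\ref{lem:cone} iii), $\chi(\eta)L(Ve_\eta)$ vanishes on $\Gamma$. At $\eta=0$ this says that $\la u_0,1\ra=0$, and $V$ is exceptional by \eqref{crit}.

Assume next that $W$ is bounded on $L^1$, and take $\widehat f=\chi$. Then $\int_0^\infty e^{-itH_0}f_t\,dt\in L^1$, where by \eqref{Kdef} and Stone's formula
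$$
f_t=\frac1{2\pi i}\int_\R e^{itE}M(E)^{-1}V\big[\mR_0(E)-\mR_0(E)^*\big]f\,dE .
$$
The factor multiplying $e^{itE}$ is $\mS$-valued, compactly supported, and smooth for $E\ne0$. By Lemma~\ref{lem:free} and \eqref{exp}, near $E=0$ it equals
$$
\text{polynomial}+g(E)v-\overline{g(E)}\,u_0+\wO(|E|^\sigma),\qquad v\in\mS .
$$
By \eqref{gdef}, the term with $g$ contributes a rapidly decaying function as $t\to+\infty$, and the term with $\overline g$ contributes a nonzero multiple of $t^{-n/2}u_0$ up to such a function. So for $t\ge1$, $f_t$ is $c\,t^{-n/2}u_0$, with $c\neq0$, plus an $\mS$-valued symbol of order $-1-\sigma$. By Lemma~\ref{lem:cone} i), this remainder contributes at most $C\sum_TT^{\nu-\sigma}<\infty$ to the $L^1$ norm. Lemma~\ref{lem:cone} iii) now gives $\widehat{u_0}=0$ on $\Gamma$. In particular $\la u_0,1\ra=0$, and again $V$ is exceptional.

Finally, assume that $V$ is exceptional. Call an amplitude \emph{regular} if, in \eqref{herm}, the $m_\alpha$ are Fourier transforms of measures whose masses decay rapidly in $\alpha$. By Lemmas~\ref{lem:amp} and \ref{lem:cone} ii), each term of \eqref{dec} is regular, and $\kappa(\eta)=\kappa_0(\eta)+\kappa_1(\eta,Q(\eta))$ has an integrable kernel. By Lemma~\ref{lem:born} ii), if $F$ is regular and $m$ is cancellative, then $\mK[m(\xi)F]$ is bounded on $L^\infty$ and $\mK[Fm(\eta)]$ is bounded on $L^1$.

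For the $L^\infty$ bound, write
\begin{align*}
A={}&(1-\chi(\xi))A+\chi(\xi)\big[A(\xi,\eta)-A(0,\eta)\big]\\
&+Q(\xi)\chi(\xi)\kappa(\eta)-(Q(\xi)-Q(\eta))\chi(\xi)\kappa(\eta).
\end{align*}
The first term is of the required form. By Taylor's formula, the second and third are sums of terms $\xi_j\la\xi\ra^{-2}F_j$ with $F_j$ regular. The last gives a rank one operator whose kernel is the product of a Schwartz function of $x$ and an integrable function of $y$.

For the $L^1$ bound, we use $A_0(\xi,0)=-Q(\xi)\widehat w(\xi)$ to write
\begin{align*}
A={}&(1-\chi(\eta))A+\chi(\eta)\big[A_0(\xi,\eta)-A_0(\xi,0)\big]-Q(\eta)\chi(\eta)\widehat w(\xi)\\
&-(Q(\xi)-Q(\eta))\chi(\eta)\widehat w(\xi)+\chi(\eta)B(\xi,\eta,Q(\eta)).
\end{align*}
The first four terms are treated as before. The last leads in \eqref{herm} to multipliers $m(\eta)=\chi(\eta)F(\eta,Q(\eta))$ with $F=\wO(|E|^\sigma)$. For dyadic $r\les1$, rescaling by $r$ and Lemma~\ref{lem:cone} ii) show that the kernel of $\beta(\eta/r)\eta_j|\eta|^{-2}m(\eta)$ has $L^1$ norm $\les r^{2\sigma-1}$. Since $2\sigma>1$, we may sum over $r$. So $m$ is cancellative, and Lemma~\ref{lem:born} ii) applies.
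\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disp}]
We may take $t>0$. As a function of $E$, $\mR_V(E)$ is the Fourier transform of $i\mathbf 1_{t>0}e^{-itH}$. By \eqref{gdef}, \eqref{exp} and the bounds for $|E|\gtrsim1$ in Corollary~\ref{cor:M}, we get $\|e^{-itH}\|_{X_s\to X_{-s}}\les\la t\ra^{-n/2}$ for large $s$. Therefore
\begin{equation}\label{loc}
\|Ve^{-itH}V\|_{L^\infty\to L^1}\les\la t\ra^{-n/2}.
\end{equation}

By \eqref{conj} and the Dyson series, $e^{-itH}e^{itH_0}$ and $e^{itH_0}e^{-itH}$ are bounded on $L^1$ and $L^\infty$, uniformly for $0\le t\le2$. This proves the theorem for $t\le2$. For $t=\tau+2$ with $\tau\geq0$, it reduces the theorem to the $L^1\to L^\infty$ bound for $e^{-iH_0}e^{-i\tau H}e^{-iH_0}$.

Expand $e^{-i\tau H}$ by applying Duhamel's formula once on each side. Every outer free propagator now runs for a time of at least $1$. Hence, by \eqref{loc}, the norm is bounded by a constant times
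$$
\la\tau\ra^{-\frac n2}+\int_0^\tau\la\tau-r\ra^{-\frac n2}\la r\ra^{-\frac n2}dr+\iint_{0\le r\le r'\le\tau}\la\tau-r'\ra^{-\frac n2}\la r'-r\ra^{-\frac n2}\la r\ra^{-\frac n2}dr\,dr'.
$$
Since $n\geq3$, this is $\les\la\tau\ra^{-n/2}$.
\end{proof}

\section{Technical Lemmas}\label{sec:tech}

We still have to prove Lemma~\ref{lem:amp}. A large frequency may have small energy, so $M(Q(\eta))$ need not be close to the identity when $|\eta|$ is large. We get around this with a parametrix that avoids low frequencies.

\begin{lemma}\label{lem:par}
There are functions $a_\eta$ with the following properties. The function $e_{-\eta}a_\eta-V$ is an $\mS$-symbol of order $-1$. The Fourier transform $\widehat{a_\eta}(\xi)$ vanishes unless $|\eta|\ge4$ and $|\xi|\ge|\eta|/2$. Finally,
$$
b_\eta(x)=\big[Ve_\eta-M(Q(\eta))a_\eta\big](x)
$$
belongs to $\mS(\R^{2n})$.
\end{lemma}

\begin{proof}
For large $|\eta|$, let $Z_\eta=\chi(4D/|\eta|)$ and $\omega(k,\eta)=(Q(\eta+k)-Q(\eta))/|\eta|$. Define
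$$
G_\eta=e_{-\eta}\mR_0(Q(\eta))e_\eta Z_\eta=\frac i{|\eta|}\int_0^\infty e^{-ir\omega(D,\eta)}Z_\eta\,dr .
$$
On $|k|\le|\eta|/2$ we have $|\nabla_k\omega|\ge1$ and $|\eta|^{|\alpha|}|\partial_\eta^\alpha\omega|\les|k|$. Moreover $|\eta|^{|\alpha|}|\partial_\eta^\alpha\partial_k^\gamma\omega|\les1$ for $\gamma\ne0$. Differentiate $\la G_\eta f,\psi\ra$ in $\eta$, and integrate by parts $|\alpha|+2$ times in $k$ when $r\geq1$. This gives
$$
\|\partial_\eta^\alpha G_\eta f\|_{X_{-|\alpha|-2}}\les|\eta|^{-1-|\alpha|}\,\|\la D\ra^{|\alpha|}f\|_{X_{|\alpha|+2}} .
$$
In particular, for $|\eta|\ge\lambda$ with $\lambda\geq4$ large, the equation
$$
v_\eta+VG_\eta v_\eta=V
$$
is solved in $X_2$ by a Neumann series. The equation itself then bounds $v_\eta$ in every $X_s$. Differentiate it in $x$, which commutes with $G_\eta$, and then in $\eta$. By induction, $v_\eta$ is an $\mS$-symbol of order $0$, and $v_\eta-V$ has order $-1$. It follows that $(1-Z_\eta)v_\eta$ has order $-\infty$.

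Put $a_\eta=(1-\chi(\eta/\lambda))e_\eta Z_\eta v_\eta$. The first two properties are clear. The third follows from the identity
\[
b_\eta=e_\eta\big[\chi(\eta/\lambda)V+(1-\chi(\eta/\lambda))(1-Z_\eta)v_\eta\big].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:amp}]
We have
$$
u_\eta=a_\eta+M(Q(\eta))^{-1}b_\eta,\qquad b_0=V.
$$
The term $a_\eta$ gives the first term of \eqref{dec}. Let $\chi_0$ be a cut-off to a small neighborhood of $E=0$. By Corollary~\ref{cor:M}, $(1-\chi_0(Q(\eta)))M(Q(\eta))^{-1}b_\eta$ is Schwartz in $(x,\eta)$, and we put it in $A_0$. It remains to expand $M(E)^{-1}b_\eta$ for small $E$, at $E=Q(\eta)$.

We first record two identities for exceptional $V$. Since $V\phi_*=-H_0w$ and $H_0\mR_0(E)=I+E\mR_0(E)$, every $u\in\mS$ satisfies
\begin{equation}\label{pair}
\la u,1\ra=\la M(E)u,\phi_*\ra+E\la\mR_0(E)u,w\ra .
\end{equation}
Apply this to $a_\eta$, which has mean zero, and use $\la Ve_\eta,\phi_*\ra=-Q(\eta)\la e_\eta,w\ra$. We obtain
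\begin{equation}\label{bpair}
\la b_\eta,\phi_*\ra=-Q(\eta)s(\eta),\qquad s(\eta)=\la e_\eta-\mR_0(Q(\eta))a_\eta,w\ra .
\end{equation}
The function $s$ is Schwartz, because $a_\eta$ has only frequencies $|\xi|\ge|\eta|/2$.

\emph{The case $n\ge3$.} Use \eqref{exp}, placing the polynomial part in $A_0$ and the rest in $B$. Since $g=\wO(|E|^\tau)$ for every $\tau<\nu$, the hypotheses of Proposition~\ref{prop:main} hold.

Suppose that $V$ is exceptional. Then \eqref{pair} and \eqref{bpair} give $Lb_\eta=\la b_\eta,\phi_*\ra=-Q(\eta)s(\eta)$. So at $E=Q(\eta)$ we may replace $g(E)Lb_\eta$ by $-Eg(E)s(\eta)$, which is $\wO(|E|^\sigma)$. This is the claim about $B$. The formula for $A(\xi,0)$ is the identity $u_0=-H_0w$. Applying \eqref{pair} to $u_\eta$ gives
$$
A(0,\eta)=-Q(\eta)\la\phi_\eta,w\ra=-Q(\eta)\big[s(\eta)-\la\mR_V(Q(\eta))b_\eta,w\ra\big].
$$
The expansion \eqref{exp} of $\mR_V$, with the same replacement, puts the bracket in the required form.

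\emph{The case $n=2$, with $V$ not exceptional.} Consider the operator on $X_s\oplus\C$ given by
$$
\mM(E)(u,\gamma)=\big(u+VG(E)u+\gamma V,\ \la u,1\ra-\gamma/g(E)\big),
$$
where $1/g(0)=0$. For small $E\neq0$, the equation $M(E)u=b$ is equivalent to $\mM(E)(u,\gamma)=(b,0)$ for some $\gamma$. The operator $\mM(0)$ is a compact perturbation of the identity, and it is injective by Lemma~\ref{lem:agmon} ii). So it is invertible. Also, $\mM(E)-\mM(0)=\wO(1/\log|E|^{-1})$. Therefore
\begin{equation}\label{two}
M(E)^{-1}b_\eta=r_\eta+\wO(1/\log|E|^{-1}),
\end{equation}
where $r_\eta$ is the first component of $\mM(0)^{-1}(b_\eta,0)$. As in Corollary~\ref{cor:M}, this holds in $\mS(\R^4)$. By construction $\la r_\eta,1\ra=0$. Since $\mM(0)(0,1)=(V,0)$, we also have $r_0=0$.

\emph{The case $n=2$, with $V$ exceptional.} Let $N(E)=I+VG(E)$. Since $H_0G(0)=I$, the proof of \eqref{pair} gives $\la u,1\ra=\la N(0)u,\phi_*\ra$. So an element of the kernel of $N(0)$ has mean zero, and it vanishes by Lemma~\ref{lem:agmon} ii). Thus $N(E)$ is invertible for small $E$, and
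$$
\la N(E)^{-1}b,1\ra=\la b,\phi_*\ra+\wO(|E|^\sigma).
$$
As $M(E)=N(E)+g(E)V\bP$, we have
$$
M(E)^{-1}b=N(E)^{-1}b-\frac{g(E)\la N(E)^{-1}b,1\ra}{1+g(E)\la N(E)^{-1}V,1\ra}\,N(E)^{-1}V .
$$
Here $\la V,\phi_*\ra=0$, so the denominator tends to $1$. For $b=b_\eta$, we use \eqref{bpair} and replace $Q(\eta)$ by $E$. The fraction then becomes $\wO(|E|^{\sigma/2})$. So \eqref{two} holds at $E=Q(\eta)$ with $r_\eta=N(0)^{-1}b_\eta$. Now $\la r_\eta,1\ra=-Q(\eta)s(\eta)$ and $r_0=-H_0w$.

In both planar cases, we put $\chi_0(Q(\eta))\widehat{r_\eta}(\xi)$ in $A_0$ and the remainder from \eqref{two} in $B$. For $\eta\in\Gamma$ we then have $A_0(\xi,\eta)=\widehat{r_\eta}(\xi)$. Hence $A_0(\cdot,0)$ and $A_0(0,\cdot)$ vanish on $\Gamma$, as required.
\end{proof}

The following division lemma was used in Lemma~\ref{lem:agmon} and in Proposition~\ref{prop:main}. The case $E=0$ depends on $Q$ being indefinite.

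\begin{lemma}\label{lem:div}
If $E\in\R$ and $f\in\mS$ vanishes on $\{Q=E\}$, then $f=(Q-E)f'$ for some $f'\in\mS$.
\end{lemma}

\begin{proof}
Rescale the annulus $|\xi|\approx2^j$ to unit size. There $\nabla Q$ does not vanish. So the quotient $f/(Q-E)$ is smooth, and its rescaled $C^N$ norm is at most $C_N2^{-2j}$ times the rescaled $C^{N+1}$ norm of $f$. This proves the lemma if $E\ne0$, since $Q-E$ does not vanish near the origin. It also proves the lemma if $E=0$ and $f$ vanishes to infinite order at the origin.

Let $E=0$, and write $Q=\xi_1^2+Q'(\xi')$. The remainder of a polynomial on division by $Q$ has the form $r_0(\xi')+\xi_1r_1(\xi')$. If the polynomial vanishes on $\Gamma$, then $r_0=r_1=0$ on the nonempty open set $\{Q'<0\}$, so the polynomial is divisible by $Q$.

By scaling, the lowest order term in the Taylor series of $f$ at the origin vanishes on $\Gamma$. Subtracting it and repeating, we find that the whole Taylor series is divisible by $Q$. By Borel's lemma, there is $f''\in C_c^\infty$ such that $f-Qf''$ vanishes to infinite order at the origin. The first paragraph applies to this difference.
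\end{proof}

\end{document}
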